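\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\App}{{\rm App}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gelfand Numbers of Mixed Besov Embeddings by Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.K.~Nguyen determined the order of the Gelfand numbers of the embedding
$S^t_{p,p}B((0,1)^d)\to L_q((0,1)^d)$, $1<p,q<\infty$, for most values of the
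parameters. His proof rests on Gluskin's estimates for finite-dimensional widths
and on the known orders of the Weyl and approximation numbers of the same
embedding. We give a short proof which needs none of these results. Apart from
standard properties of the function spaces and their wavelet bases, it uses only
Khintchine's inequality. All lower bounds come from projecting a vector of random
signs onto a subspace. The same argument gives the lower bound conjectured by
Nguyen in the range of small smoothness that he left open.
\end{abstract}

\section{Introduction}

Suppose that a function in the unit ball of a Banach space $X$ is to be recovered,
in the norm of a larger space $Y$, from $n$ continuous linear measurements. If
arbitrary reconstruction maps are allowed, the least possible worst case error
equals, up to a factor $2$, the Gelfand number $c_{n+1}$ of the embedding
$X\to Y$, see \cite[Section 5.4]{TWW}. For spaces with dominating mixed smoothness
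the dimension typically affects the rate of decay only through a power of $\log n$,
and much of the work goes into finding this power. We refer to \cite{DTU} for a
survey.

Let $\Omega=(0,1)^d$. This paper deals with the embedding
\[
\App:\ S^t_{p,p}B(\Omega)\to L_q(\Omega),\qquad 1<p,q<\infty,\quad
t>\Big(\frac1p-\frac1q\Big)_+ ,
\]
whose Gelfand numbers were studied by Nguyen \cite{Ng}. Our aim is a simple proof
of his main theorem. For the upper bounds we cut the wavelet expansion at one
level. Each of the two parts is either estimated trivially or restricted, as a
whole, to the kernel of a matrix of random signs. For the lower bounds we work on
the same level and project a vector of random signs onto the given subspace.

Section \ref{sec-main} contains the results and a discussion of earlier work.
Section \ref{sec-spaces} states the facts on function spaces that we use. The
estimates of the Gelfand numbers are proved in Section \ref{sec-proofs}.

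\medskip\noindent
{\bf Notation:} We write $a_+=\max(a,0)$, $1/p+1/p'=1$ and
$|\bar\nu|_1=\nu_1+\dots+\nu_d$ for $\bar\nu\in\N_0^d$. The norm of a function
$f\in X$ is $\|f|X\|$, and the $\ell_p$-norm of a sequence $x$ is $\|x\|_p$.
Products and powers of sequences are taken coordinatewise. Scalars are complex.
\emph{Random signs} are independent and uniformly distributed on $\{-1,1\}$.
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $t$, the
integrability exponents involved and the fixed choice of norms and wavelets.
Throughout,
\[
s:=t-\frac1p+\frac1q,\qquad \tau:=t-\frac1p+\frac12,\qquad
D_\mu:=2^\mu(\mu+1)^{d-1}\quad(\mu\in\N_0).
\]

\section{The main results}\label{sec-main}

For a bounded linear operator $T:X\to Y$ and $n\in\N$, the Gelfand number $c_n(T)$
is the infimum of $\|T|_M\|$ over all closed subspaces $M\subset X$ of codimension
less than $n$. It is immediate that $\|T\|=c_1(T)\ge c_2(T)\ge\dots$, that
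$c_n(T)=0$ if ${\rm rank}\,T<n$, and that
\begin{equation}\label{basic}
c_{m+n-1}(S+T)\le c_m(S)+c_n(T),\qquad c_n(BTA)\le\|B\|\,c_n(T)\,\|A\|.
\end{equation}
The following is \cite[Theorem 2.2]{Ng}, where $p,q$ are called $p_1,p_2$.

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and $t>(\frac1p-\frac1q)_+$. Then
\[
c_n\big(\App:S^t_{p,p}B(\Omega)\to L_q(\Omega)\big)\asymp
n^{-\alpha}(\log n)^{(d-1)\beta},\qquad n\ge2,
\]
with the following exponents:
\begin{enumerate}
\item $\alpha=t$, $\beta=t-\frac1p+\frac12$ \ if \ $\max(2,q)\le p$ \ or \
$\big(p,q<2$, $t>\frac12\big)$;
\item $\alpha=\beta=t-\frac1p+\frac1q$ \ if \ $2\le p<q$;
\item $\alpha=t-\frac12+\frac1q$, $\beta=t-\frac1p+\frac1q$ \ if \
$p<2\le q$, $t>1-\frac1q$;
\item $\alpha=\frac{p'}2\beta$, $\beta=t-\frac1p+\frac1q$ \ if \
$\big(p\le2<q$, $t<1-\frac1q\big)$ \ or \
$\big(p<q\le2$, $t<\frac{1/p-1/q}{2/p-1}\big)$.
\end{enumerate}
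\end{theorem}

\begin{remark}
In \cite{Ng} the condition in (ii) is printed as $2\le p\le q$, so that the
diagonal $p=q\ge2$ occurs in both (i) and (ii). The two formulas agree there if
$p=2$ or $d=1$. Otherwise they contradict each other, and the proof below shows
that (i) is the correct one. Thus Theorem \ref{main} covers exactly the same
parameters as the original statement.
\end{remark}

A few more lines settle the range left open in \cite{Ng}, limiting values of $t$
aside. The upper bound in the next theorem is \cite[Proposition 2.4]{Ng}, and its
sharpness is conjectured there.

\begin{theorem}\label{gap}
Let $1<p,q<2$ and $\max\big(0,\frac{1/p-1/q}{2/p-1}\big)<t<\frac12$. Then
\[
c_n\big(\App:S^t_{p,p}B(\Omega)\to L_q(\Omega)\big)\asymp
n^{-t}(\log n)^{(d-1)2t/p'},\qquad n\ge2 .
\]
\end{theorem}

\subsubsection*{A comparison with earlier work}

The proof in \cite{Ng} imports three substantial results. The orders of the Weyl
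numbers \cite{NS} give the lower bounds in (ii), (iii) and the second case of (i).
The orders of the approximation numbers \cite{Rom,Baz} give the upper bounds in
(ii) and the first case of (i). The other estimates are reduced to the widths of
finite-dimensional $\ell_p$-balls \cite{Gl84}. For the upper bounds this reduction
follows Maiorov's discretization method: the codimension $n$ is distributed over
the dyadic levels by rules which have to be adapted to the case. Here the three
imported results are replaced by Lemmas \ref{kernel} and \ref{project}, both proved
in full, and no distribution over the levels is needed.

The ideas behind these two lemmas are known. Lemma \ref{kernel} is an instance of
the low $M^*$-estimate of Milman, in the form due to Pajor and Tomczak-Jaegermann
\cite{PT}. We prove it by the symmetrization and contraction argument of Plan and
Vershynin \cite{PV,Ve}, with signs in place of Gaussian variables. Hinrichs,
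Prochno and Sonnleitner \cite{HPS} applied the $M^*$-estimate to diagonal operators
from $\ell_p$ to $\ell_2$, and their Theorem~A is the closest predecessor of our
upper bounds. Dirksen and Ullrich \cite{DU} used random Gaussian subspaces for the
finite-dimensional blocks of mixed Besov embeddings. Lemma \ref{project} is a
variant, for Gelfand numbers, of Gluskin's averaging method \cite{Gl81}. Its
closest relative is the lower bound of Malykhin and Ryutin \cite{MR} for Kolmogorov
widths by means of a random dual vector, and the idea of projecting a random test
vector comes from this line of work.

Our contribution is the observation that these two elementary arguments, applied
directly to wavelet expansions, give every case of the theorem. We have not found
Theorem \ref{gap} in the literature. The finite-dimensional effect behind it is
already present in Vasil'eva's estimates for mixed-norm balls \cite{Va13}, and
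logarithmic exponents of the same kind occur in her results on Kolmogorov widths in
Besov spaces \cite{Va26}.

\section{Besov spaces with dominating mixed smoothness}\label{sec-spaces}

\subsection{Spaces on $\re^d$ and on the unit cube}

Fix $\varphi_0\in C^\infty(\re)$ which equals $1$ on $[-1,1]$ and vanishes outside
$[-\frac32,\frac32]$. Put
$\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\in\N$ and
$\varphi_{\bar\nu}=\varphi_{\nu_1}\otimes\dots\otimes\varphi_{\nu_d}$. The Fourier
transform is denoted by $\mathcal F$.

\begin{definition}
Let $1<p<\infty$ and $t>0$. A tempered distribution $g$ belongs to
$S^t_{p,p}B(\re^d)$ if
\[
\|g|S^t_{p,p}B(\re^d)\|^p:=\sum_{\bar\nu\in\N_0^d}2^{tp|\bar\nu|_1}
\big\|\mathcal F^{-1}[\varphi_{\bar\nu}\mathcal Fg]\,\big|L_p(\re^d)\big\|^p<\infty .
\]
The restrictions of such $g$ to $\Omega$, with the quotient norm, form the space
$S^t_{p,p}B(\Omega)$.
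\end{definition}

For these parameters there is a bounded linear extension operator
$\mathcal E:S^t_{p,p}B(\Omega)\to S^t_{p,p}B(\re^d)$, see
\cite[Section 1.2.8]{Tr} and also \cite{Ku}.

\subsection{Wavelets and sequence spaces}

Let $\phi$ and $\psi$ be a real, compactly supported Daubechies scaling function
and the associated wavelet. For $k\in\zz$ and $j\in\N$ put
$\psi_{0,k}=\phi(\cdot-k)$ and $\psi_{j,k}=2^{(j-1)/2}\psi(2^{j-1}\cdot-k)$. The
functions
\[
\psi_i:=\psi_{\nu_1,k_1}\otimes\dots\otimes\psi_{\nu_d,k_d},\qquad
i=(\bar\nu,\bar k)\in\N_0^d\times\zz^d,
\]
form an orthonormal basis of $L_2(\re^d)$. We call $|i|:=|\bar\nu|_1$ the
\emph{level} of $i$. If $\chi_i$ is the indicator function of the support of
$\psi_i$, then clearly
\begin{equation}\label{size}
|\psi_i|\lesssim2^{|i|/2}\chi_i,\qquad \int\chi_i\lesssim2^{-|i|},\qquad
\sum_{\bar k}\chi_{(\bar\nu,\bar k)}\lesssim1,\qquad
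\sum_{|i|=\mu}\chi_i\lesssim(\mu+1)^{d-1}.
\end{equation}
In particular $\|\psi_i|L_u\|\lesssim2^{|i|(1/2-1/u)}$ for $1<u<\infty$. We quote
two standard facts.

\begin{proposition}\label{wavelet}
Let $1<p,u<\infty$ and $t>0$, and let the wavelets be of sufficiently high order.
\begin{enumerate}
\item The map $g\mapsto(2^{\tau|i|}\langle g,\psi_i\rangle)_i$ is an isomorphism of
$S^t_{p,p}B(\re^d)$ onto $\ell_p$, and $g=\sum_i\langle g,\psi_i\rangle\psi_i$.
\item For all finite sums,
$\big\|\sum_ia_i\psi_i\,\big|L_u\big\|\lesssim
\big\|(\sum_i|a_i\psi_i|^2)^{1/2}\,\big|L_u\big\|$.
\end{enumerate}
\end{proposition}

Part (i) is contained in \cite[Theorem 2.12]{Vy}. Part (ii) is the
Littlewood--Paley inequality for wavelets, see \cite[Chapter 8]{Wo} for $d=1$ and
\cite{DKT} for tensor products. We also need the Sobolev embedding in the following
form. It is well known, but we include a proof, which uses Hedberg's pointwise
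trick \cite{He}.

\begin{lemma}\label{sobolev}
Let $1<r<q<\infty$ or $1<r=q\le2$. Then
\[
\Big\|\sum_i2^{|i|(\frac1q-\frac12)}y_i\psi_i\,\Big|L_q(\re^d)\Big\|
\lesssim\|y\|_r,\qquad y\in\ell_r .
\]
\end{lemma}

\begin{proof}
It suffices to consider finite sums. For $r=q\le2$ use Proposition
\ref{wavelet}\,(ii) and $\|\cdot\|_2\le\|\cdot\|_q$. For $r<q$ we show that
$F:=\sum_i2^{|i|/q}|y_i|\chi_i$ satisfies $\|F|L_q\|\lesssim\|y\|_r$.

Let $d=1$ and $\|y\|_r=1$. The function $G:=\sum_i2^{|i|}|y_i|^r\chi_i$ has
integral $\lesssim1$, and $|y_i|^r\chi_i\le\min(1,2^{-|i|}G)$. By \eqref{size},
\[
F\lesssim\sum_{j\ge0}2^{j/q}\min(1,2^{-j}G)^{1/r}\lesssim G^{1/q},
\]
as one sees by splitting the sum at $2^j=G$. Hence $\int F^q\lesssim1$.

For $d>1$ write $F(z_1,z')=\sum_l2^{|l|/q}\chi_l(z_1)F_l(z')$, where $l$ runs over
the univariate indices. The case $d=1$ in the variable $z_1$, the triangle
inequality in $L_{q/r}$ and induction on $d$ give
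\[
\|F|L_q\|\lesssim\Big\|\Big(\sum_lF_l^r\Big)^{1/r}\Big|L_q\Big\|
\le\Big(\sum_l\|F_l|L_q\|^r\Big)^{1/r}\lesssim\|y\|_r. \qedhere
\]
\end{proof}

\section{Proofs}\label{sec-proofs}

We begin with two lemmas on sequences, one for each direction. Their only input is
Khintchine's inequality \cite[Section 4.1]{LT}: for random signs $\varepsilon_i$,
$a\in\ell_2$ and $1\le u<\infty$,
\begin{equation}\label{khin}
\Big(\E\Big|\sum_i\varepsilon_ia_i\Big|^u\Big)^{1/u}\asymp\|a\|_2 .
\end{equation}

\begin{lemma}\label{kernel}
Let $1<p<\infty$, $n\in\N$, and let $w\in\ell_{p'}$ be nonnegative. There is a
closed subspace $M\subset\ell_p$ of codimension at most $n$ such that
\[
\|wx\|_2\lesssim n^{-1/2}\|w\|_{p'}\|x\|_p,\qquad x\in M .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_{ji}$ be random signs, and let $M$ be the common kernel of the
bounded functionals $\xi_j(x):=\sum_i\varepsilon_{ji}w_ix_i$, $j=1,\dots,n$. Real
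and imaginary parts of elements of $M$ lie in $M$, so it suffices to consider the
unit ball $K$ of real $\ell_p$. By \eqref{khin} we have
$\|wx\|_2\lesssim\E|\xi_j(x)|$ for each fixed $x$. Therefore
\[
n\sup_{x\in K\cap M}\|wx\|_2\lesssim
Z:=\sup_{x\in K}\sum_{j=1}^n\big(\E|\xi_j(x)|-|\xi_j(x)|\big),
\]
and it remains to show that $\E Z\lesssim n^{1/2}\|w\|_{p'}$.

Let $(\xi_j')$ be an independent copy of $(\xi_j)$, and let $\delta_j$ be further
random signs. Then
\[
\E Z\le\E\sup_K\sum_j\delta_j\big(|\xi_j'|-|\xi_j|\big)
\le2\,\E\sup_K\sum_j\delta_j|\xi_j|\le2\,\E\sup_K\sum_j\delta_j\xi_j .
\]
The first step is Jensen's inequality together with the fact that $\xi_j$ and
$\xi'_j$ may be interchanged. For the last step we remove the absolute values one
at a time, averaging over the corresponding $\delta_j$ and using that bounded real
functions $a,\xi$ on $K$ satisfy
\begin{align*}
\sup(a+|\xi|)+\sup(a-|\xi|)
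&\le\sup_{x,y\in K}\big(a(x)+a(y)+|\xi(x)-\xi(y)|\big)\\
&=\sup(a+\xi)+\sup(a-\xi).
\end{align*}
Finally, by duality and \eqref{khin},
\[
\E\Big(\sup_K\sum_j\delta_j\xi_j\Big)^{p'}
=\sum_iw_i^{p'}\,\E\Big|\sum_j\delta_j\varepsilon_{ji}\Big|^{p'}
\lesssim n^{p'/2}\|w\|_{p'}^{p'} . \qedhere
\]
\end{proof}

\begin{lemma}\label{project}
Let $1<p<\infty$ and $1\le n\le m/2$. Let $M\subset\C^m$ be a subspace of
codimension at most $n$, and let $\{1,\dots,m\}$ be partitioned into nonempty
blocks. Then there are a block $B$, of cardinality $b$ say, a vector $\varepsilon$
with entries $\pm1$ on $B$ and $0$ elsewhere, and a nonzero $x\in M$ such that
\[
\langle x,\varepsilon\rangle\gtrsim
\min\big(b^{1/p'},\,b^{1/2}m^{1/p'}n^{-1/2}\big)\,\|x\|_p .
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the orthogonal projections onto $M^\perp$ and $M$, and let $e_j$
be the unit vectors. Since $\sum_j\|Pe_j\|_2^2=\dim M^\perp\le n$, some block
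satisfies $\sum_{j\in B}\|Pe_j\|_2^2\le nb/m$. Let $\varepsilon$ consist of random
signs on this block and put $x:=Q\varepsilon=\varepsilon-P\varepsilon$. Then
\[
\E\|P\varepsilon\|_2^2\le nb/m,\qquad
\langle x,\varepsilon\rangle=\|x\|_2^2=b-\|P\varepsilon\|_2^2,\qquad
\text{so}\quad\E\langle x,\varepsilon\rangle\ge b/2 .
\]
We claim that
\[
\E\|x\|_p\lesssim A:=b^{1/p}+(nb)^{1/2}m^{-1/p'} .
\]
For $p\le2$ this follows from
$\|x\|_p\le\|\varepsilon\|_p+m^{1/p-1/2}\|P\varepsilon\|_2$. For $p>2$ put
$v_i:=\E|x_i|^2=\sum_{j\in B}|Q_{ij}|^2\le1$. Then \eqref{khin} gives
$\E\|x\|_p^p\lesssim\sum_iv_i^{p/2}\le\sum_iv_i\le b$, which proves the claim.

Thus $\E\langle x,\varepsilon\rangle>c\,(b/A)\,\E\|x\|_p$ with some $c=c(p)>0$. For
at least one choice of signs the same strict inequality holds without the
expectations. In particular $x\ne0$ for this choice.
\end{proof}

\subsection{Estimates of Gelfand numbers in terms of one level}

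For $\mu\in\N_0$ and $n\in\N$ we abbreviate
\[
\kappa:=D_\mu^{1/p'}n^{-1/2}.
\]
Let $I$ be the set of all $i$ for which the support of $\psi_i$ meets $\Omega$. It
contains $\lesssim D_j$ indices of level $j$. Define operators
$H_\mu,R_\mu:\ell_p(I)\to L_q(\Omega)$ by
\[
H_\mu x:=\sum_{|i|\le\mu}2^{-\tau|i|}x_i\psi_i,\qquad
R_\mu x:=\sum_{|i|>\mu}2^{-\tau|i|}x_i\psi_i .
\]
Then ${\rm rank}\,H_\mu\lesssim D_\mu$. By Proposition \ref{wavelet}\,(i) the map
$Wf:=(2^{\tau|i|}\langle\mathcal Ef,\psi_i\rangle)_{i\in I}$ is bounded from
$S^t_{p,p}B(\Omega)$ to $\ell_p(I)$. Whenever $R_\mu$ is bounded we have
$\App=(H_\mu+R_\mu)W$, and \eqref{basic} yields
\begin{equation}\label{split}
c_{k+l-1}(\App)\lesssim c_k(H_\mu)+c_l(R_\mu),\qquad k,l\in\N .
\end{equation}

\begin{proposition}\label{upper}
Let $1<p,q<\infty$ and $t>0$.
\begin{enumerate}
\item If $\max(2,q)\le p$, then $\|R_\mu\|\lesssim2^{-\tau\mu}D_\mu^{1/2-1/p}$.
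\item If $p<q$ and $s>0$, then $\|R_\mu\|\lesssim2^{-s\mu}$.
\item Let $p<r:=\min(q,2)$, and define $\theta\in(0,1]$ by
$\frac1r=\frac{1-\theta}p+\frac\theta2$. Then
\[
c_{n+1}(H_\mu)\lesssim2^{-s\mu}\kappa^\theta\quad\text{if }s<\frac\theta{p'},
\qquad\quad
c_{n+1}(R_\mu)\lesssim2^{-s\mu}\kappa^\theta\quad\text{if }s>\frac\theta{p'} .
\]
\end{enumerate}
\end{proposition}

The threshold in (iii) is the one that appears in Theorem \ref{main}, because
\begin{equation}\label{threshold}
s-\frac\theta{p'}=t-\Big(1-\frac1q\Big)\quad\text{if }q\ge2,\qquad\quad
s-\frac\theta{p'}=t-\frac{1/p-1/q}{2/p-1}\quad\text{if }q\le2 .
\end{equation}

\begin{proof}
{\it Step 1.} In (i) we may take $q=p$. At any point, $\lesssim(j+1)^{d-1}$
wavelets of level $j$ are nonzero. So Proposition \ref{wavelet}\,(ii) and
H\"older's inequality give
\[
\Big\|\sum_{|i|=j}x_i\psi_i\Big|L_p\Big\|
\lesssim(j+1)^{(d-1)(\frac12-\frac1p)}
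\Big(\sum_{|i|=j}\|x_i\psi_i|L_p\|^p\Big)^{1/p}
\lesssim D_j^{\frac12-\frac1p}\|x\|_p .
\]
Multiply by $2^{-\tau j}$ and sum over $j>\mu$, using $t>0$.

{\it Step 2.} Let $T$ be $H_\mu$ or $R_\mu$. Put $\sigma_i:=2^{-s|i|}$ if $i$ occurs
in the sum defining $T$, and $\sigma_i:=0$ otherwise. For every $r$ admitted in
Lemma \ref{sobolev} we have
\[
\|Tx|L_q(\Omega)\|\lesssim\|\sigma x\|_r .
\]
The choice $r=p$ proves (ii). For (iii) take $r=\min(q,2)$ and
$w:=\sigma^{1/\theta}$. Summing over $j\le\mu$ in the first case and over $j>\mu$
in the second, we find
\[
\|w\|_{p'}^{p'}\lesssim\sum_j2^{j(1-sp'/\theta)}(j+1)^{d-1}
\lesssim2^{-\mu sp'/\theta}D_\mu .
\]
On the subspace provided by Lemma \ref{kernel}, H\"older's inequality now gives
\[
\|\sigma x\|_r\le\|x\|_p^{1-\theta}\|wx\|_2^\theta
\lesssim\big(n^{-1/2}\|w\|_{p'}\big)^\theta\|x\|_p
\lesssim2^{-s\mu}\kappa^\theta\|x\|_p . \qedhere
\]
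\end{proof}

The lower bounds need no case distinction in $p$ and $q$. The third one is used
only for Theorem~\ref{gap}.

\begin{proposition}\label{lower}
Let $1<p,q<\infty$ and $t>(\frac1p-\frac1q)_+$. There are $\mu_0\in\N$ and $\eta>0$
such that for $\mu\ge\mu_0$ and $1\le n\le\eta D_\mu$
\begin{align}
c_n(\App)&\gtrsim2^{-\tau\mu}D_\mu^{1/2-1/p},\label{low1}\\
c_n(\App)&\gtrsim2^{-s\mu}\min(1,\kappa),\label{low2}\\
c_n(\App)&\gtrsim2^{-t\mu}\min\big(1,2^{\mu(1/p-1/2)}\kappa\big).\label{low3}
\end{align}
\end{proposition}

\begin{proof}
Choose $j_0\in\N$ such that, for $j\ge j_0$, the number of univariate wavelets
$\psi_{j,k}$ supported in $(0,1)$ is $\asymp2^j$. Put $\mu_0:=dj_0$. Let $\Lambda$
be the set of all $i=(\bar\nu,\bar k)$ of level $\mu$ such that
$\nu_1,\dots,\nu_d\ge j_0$ and $\psi_i$ is supported in $\Omega$. Its cardinality
$m$ satisfies $m\asymp D_\mu$, so $n\le m/2$ if $\eta$ is small enough.

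Let $N\subset S^t_{p,p}B(\Omega)$ be a subspace of codimension less than $n$. Apply
Lemma \ref{project} to $M:=\{x\in\C^\Lambda:\sum_ix_i\psi_i\in N\}$ and any
partition of $\Lambda$. With the resulting vectors put
\[
f:=\sum_{i\in\Lambda}x_i\psi_i\in N\setminus\{0\},\qquad
h:=\sum_{i\in B}\varepsilon_i\psi_i .
\]
By orthonormality,
$\langle x,\varepsilon\rangle=\int_\Omega fh\le\|f|L_q\|\,\|h|L_{q'}\|$. By
Proposition \ref{wavelet},
\[
\|f|S^t_{p,p}B(\Omega)\|\lesssim2^{\tau\mu}\|x\|_p,\qquad
\|h|L_{q'}\|\lesssim
V:=\Big\|\Big(\sum_{i\in B}\psi_i^2\Big)^{1/2}\Big|L_{q'}(\Omega)\Big\| .
\]
Consequently
\[
\big\|\App|_N\big\|\gtrsim2^{-\tau\mu}\,V^{-1}\min\big(b^{1/p'},\,b^{1/2}\kappa\big).
\]
We use three partitions and estimate $V$ by \eqref{size}.
\begin{itemize}
\item A single block. Then $b=m\ge n$ and $V\lesssim D_\mu^{1/2}$, which gives
\eqref{low1}.
\item Singletons. Then $b=1$ and $V\lesssim2^{\mu(1/q-1/2)}$, which gives
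\eqref{low2}.
\item One block for each $\bar\nu$. Then $b\asymp2^\mu$ and $V\lesssim2^{\mu/2}$,
which gives \eqref{low3}. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the main results}

It remains to choose $\mu$. The Gelfand numbers are nonincreasing, and the asserted
rates keep their order when $n$ is multiplied by a constant. It is therefore enough
to prove the upper bounds for $c_{Cn}(\App)$, where $C$ is a large fixed integer.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $\gamma:=1$ in cases (i)--(iii) and $\gamma:=p'/2\ge1$ in case (iv). Let
$\mu\ge\mu_0$ be minimal with $\eta D_\mu\ge n^\gamma$. Then Proposition
\ref{lower} applies, and
\[
D_\mu\asymp n^\gamma,\qquad 2^{-\mu}\asymp n^{-\gamma}(\log n)^{d-1}.
\]
Thus $\kappa\asymp D_\mu^{1/2-1/p}\asymp n^{1/2-1/p}$ in (i)--(iii), and
$\kappa\asymp1$ in (iv). In these terms the asserted orders are
\[
\text{(i) }\ 2^{-\tau\mu}\kappa,\qquad\text{(ii) }\ 2^{-s\mu},\qquad
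\text{(iii) }\ 2^{-s\mu}\kappa,\qquad\text{(iv) }\ 2^{-s\mu}.
\]

{\it Step 1.} Estimate from below. Case (i) is \eqref{low1}. The other three cases
are \eqref{low2}, since $\kappa\gtrsim1$ in (ii) and (iv), and $\kappa\lesssim1$ in
(iii).

{\it Step 2.} Estimate from above in (i)--(iii). Here
${\rm rank}\,H_\mu\lesssim n$, so \eqref{split} gives
\[
c_{Cn}(\App)\lesssim c_{n+1}(R_\mu)\le\|R_\mu\| .
\]
The case $\max(2,q)\le p$ of (i) follows from Proposition \ref{upper}\,(i), and
case (ii) from Proposition \ref{upper}\,(ii). Case (iii) follows from Proposition
\ref{upper}\,(iii) with $\theta=1$, see \eqref{threshold}. If $p,q<2$ and
$t>\frac12$, we use $L_2(\Omega)\hookrightarrow L_q(\Omega)$ and case (iii) with
target space $L_2(\Omega)$, for which $s=\tau$.

{\it Step 3.} Estimate from above in (iv). For $p=2$ the assertion is contained in
(ii). For $p<2$ we have $s<\theta/p'$ by \eqref{threshold}. Hence \eqref{split} and
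Proposition \ref{upper}\,(ii), (iii) give
\[
c_{n+1}(\App)\lesssim c_{n+1}(H_\mu)+\|R_\mu\|\lesssim2^{-s\mu}. \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gap}]
Since $0<2/p-1<1$, we have $t>(\frac1p-\frac1q)_+$. Let $\mu\ge\mu_0$ be minimal
with $\eta\,2^\mu(\mu+1)^{2(d-1)/p'}\ge n$. Then $n\le\eta D_\mu$, because $p'>2$.
Moreover $\kappa\asymp2^{\mu(1/2-1/p)}$, and the asserted order is $2^{-t\mu}$. So
the lower bound is \eqref{low3}.

For the upper bound we may assume $p<q<2$, since an exponent $q\le p$ can be
replaced by one slightly larger than $p$. By \eqref{threshold} and Proposition
\ref{upper}\,(iii),
\[
c_{n+1}(R_\mu)\lesssim2^{-s\mu}\kappa^\theta\asymp2^{-t\mu}.
\]
We estimate $H_\mu$ in the stronger norm of $L_2(\Omega)$. As $t<\frac12$,
Proposition \ref{upper}\,(iii) with $q=2$ gives
$c_{n+1}(H_\mu)\lesssim2^{-\tau\mu}\kappa\asymp2^{-t\mu}$. Now \eqref{split} yields
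$c_{2n+1}(\App)\lesssim2^{-t\mu}$.
\end{proof}

\end{document}
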